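# The exact hyperjump cost of the Galvin–Prikry theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marcone and Osso proved that a jump ideal containing homogeneous sets for all $\Delta^0_{n+1}$ subsets of $[\omega]^\omega$ must contain the $n$-th hyperjump $\mathsf{HJ}^n(\emptyset)$. We characterize these ideals exactly. They are the jump ideals containing the $\xi$-th Turing jump of $\mathsf{HJ}^n(\emptyset)$ for every $\xi<\omega_n^{\rm CK}\cdot\omega_1^{\rm CK}$. We prove the analogous theorem at every transfinite rank. There we also replace the known exponential bound on the number of hyperjumps by the optimal one. As applications, we decide the Weihrauch reductions left open in their diagrams at all ranks above one, and we answer their question on the lightface Galvin–Prikry theorem over $\mathsf{ATR}_0$.

## 1. Introduction

An infinite set $H\subseteq\omega$ *lands in* $A\subseteq[\omega]^\omega$ if $[H]^\omega\subseteq A$. It *avoids* $A$ if $[H]^\omega\cap A=\emptyset$. In either case it is *homogeneous* for $A$. Call $A$ *unavoidable* if no infinite set avoids it. Galvin and Prikry [GP] proved that every Borel set has a homogeneous set.

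### Previous results

By Solovay [So] and Simpson [Si1], the hyperarithmetical sets form the least Turing ideal containing homogeneous sets for all $\Delta^0_1$ sets; see also Clote [Cl]. Simpson and Tanaka connected the higher ranks with the hyperjump [Si2, §VI.6], [Ta]. The best level-by-level bounds I know of are in Marcone and Osso [MO].

* **Lower bounds.** A jump ideal containing $X$ and homogeneous sets for all $\Delta^0_{n+1}(X)$ sets contains $\mathsf{HJ}^n(X)$ [MO, Theorem 4.10]. It even contains the $\omega$-th jump of that set [MO, Lemma 4.14]. For transfinite $\alpha$, the corresponding hypothesis for $\Delta^0_{1+\alpha}(X)$ puts $\mathsf{HJ}^\alpha(X)$ in the ideal, provided the ideal is hyperarithmetically closed [MO, Theorem 4.22].
* **Upper bounds.** Every $\Sigma^0_{n+1}(X)$ set has a homogeneous set computable from $\mathsf{HJ}^{n+1}(X)$. Every $\Sigma^0_{\omega+\gamma}(X)$ set has one computable from $\mathsf{HJ}^{\omega^{1+\gamma}+1}(X)$ [MO, Theorem 4.27].

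These bounds leave a gap of one hyperjump at finite ranks and an exponential gap at transfinite ranks.

### New results

For $X\subseteq\omega$ and $1\le\alpha<\omega_1^X$, put
$$Z=\mathsf{HJ}^\alpha(X),\qquad \kappa=\sup_{\beta<\alpha}\omega_1^{\mathsf{HJ}^\beta(X)},\qquad \theta=\kappa\cdot\omega_1^X .$$
We will see that $\theta<\omega_1^Z$, so the iterated Turing jump $Z^{(\xi)}$ is defined for all $\xi\le\theta$.

**Theorem 1.**

(a) Every $\Delta^0_{1+\alpha}(X)$ set has a homogeneous set computable from $Z^{(\xi)}$ for some $\xi<\theta$.

(b) For every $\xi<\theta$ there is a $\Delta^0_{1+\alpha}(X)$ set all of whose homogeneous sets $H$ satisfy $Z^{(\xi)}\le_T(H\oplus X)^{(\alpha)}$.

Consequently, let $\mathcal I$ be a Turing ideal containing $X$ and closed under $Y\mapsto(Y\oplus X)^{(\alpha)}$. Then $\mathcal I$ contains homogeneous sets for all $\Delta^0_{1+\alpha}(X)$ sets **if and only if** $Z^{(\xi)}\in\mathcal I$ for all $\xi<\theta$.

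For finite $\alpha$, the closure hypothesis just says that $\mathcal I$ is a jump ideal. For example, the least jump ideal that suffices for all $\Delta^0_2$ sets is generated by the sets $\mathcal O^{(\xi)}$ with $\xi<(\omega_1^{\rm CK})^2$.

**Theorem 2.** There is an infinite $H\le_T Z$ such that every $\Sigma^0_{1+\alpha}(X)$ set is relatively $\Sigma^0_1(Z)$ on $[H]^\omega$. Every $\Sigma^0_{1+\alpha}(X)$ set has a homogeneous set in each $\beta$-model containing $Z$, and one computable from $\mathsf{HJ}^{\alpha+1}(X)$. Some $\Sigma^0_{1+\alpha}(X)$ set has no homogeneous set hyperarithmetical in $Z$.

At rank $\omega+\gamma$, this lowers the number of hyperjumps from $\omega^{1+\gamma}+1$ to the optimal value $\omega+\gamma+1$.

We next recall the problems studied in [MV] and [MO]. The input is a code for a set $A$ in a pointclass $\Gamma$.

* $\Gamma\text{-}\mathsf{RT}$ asks for a homogeneous set.
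* $\mathsf{FindHS}_\Gamma$ asks for a set landing in $A$, given that one exists.
* $\mathsf{wFindHS}_\Gamma$ asks for a set landing in $A$, given that $A$ is unavoidable.

As usual, $\mathsf C_{\omega^\omega}$ and $\mathsf{UC}_{\omega^\omega}$ are closed choice and unique closed choice on Baire space, and $\star$ is the compositional product. The problem $\mathbf\Pi^1_1\text{-}\mathsf C$ asks for an element of a nonempty coanalytic subset of $2^\omega$.

Write $\le^h_W$ for Weihrauch reducibility in which both maps may use the $\gamma$-th jump of their input, for some fixed computable ordinal $\gamma$. Restricting to finite $\gamma$ gives arithmetical reducibility $\le_W^a$.

**Theorem 3.** Let $1\le\alpha<\omega_1^{\rm CK}$, and write $\Sigma,\Pi,\Delta$ for the boldface classes of rank $1+\alpha$.

(a) We have
$$\mathsf{wFindHS}_\Delta\equiv_{sW}\Delta\text{-}\mathsf{RT}\le_{sW}\mathsf{wFindHS}_\Sigma\le_{sW}\mathsf{wFindHS}_\Pi\le_{sW}\Sigma\text{-}\mathsf{RT}\le_{sW}\mathsf{HJ}^{\alpha+1}.$$
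None of the four inequalities reverses, even under $\le_W^h$. Also $\mathsf{HJ}^\alpha<^h_W\Delta\text{-}\mathsf{RT}$.

(b) The following equivalences hold under $\le^h_W$, and under $\le_W^a$ when $\alpha$ is finite:
$$\mathsf{wFindHS}_\Sigma\equiv\mathsf{UC}_{\omega^\omega}\star\mathsf{HJ}^\alpha,\qquad \mathsf{wFindHS}_\Pi\equiv\mathsf C_{\omega^\omega}\star\mathsf{HJ}^\alpha,\qquad \Sigma\text{-}\mathsf{RT}\equiv\mathbf\Sigma^0_1\text{-}\mathsf{RT}\star\mathsf{HJ}^\alpha .$$

(c) $\mathsf{FindHS}_\Gamma\equiv_{sW}\mathbf\Pi^1_1\text{-}\mathsf C$ for each $\Gamma\in\{\mathbf\Sigma^0_1,\Sigma,\Pi,\Delta\}$. This degree does not depend on $\alpha$, and it lies strictly above every problem in (a).

For finite $\alpha$, [MO] already has the first two equivalences in (b). It also has, for $\le_W^a$, the strict bounds by $\mathsf{HJ}^\alpha$ and $\mathsf{HJ}^{\alpha+1}$ and the strict inequality between $\mathsf{wFindHS}_\Sigma$ and $\mathsf{wFindHS}_\Pi$.

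Theorem 3 decides every dashed arrow in Figures 1 and 2 of [MO] for $k\ge1$. The arrows from $\mathsf{wFindHS}_\Delta$ to $\Delta\text{-}\mathsf{RT}$ reverse. So does the arithmetical arrow from $\Sigma\text{-}\mathsf{RT}$ to $\mathbf\Sigma^0_1\text{-}\mathsf{RT}\star\mathsf{HJ}^k$. All the others are strict. The separation of $\Delta\text{-}\mathsf{RT}$ from $\mathsf{wFindHS}_\Sigma$ contrasts with rank one, where the two are equivalent [MV].

**Theorem 4.** $\mathsf C_{\omega^\omega}\not\le_W\mathbf\Sigma^0_\xi\text{-}\mathsf{RT}$ for every $1\le\xi<\omega_1$.

This strengthens $\mathsf{HJ}\not\le_W\mathbf\Sigma^0_\xi\text{-}\mathsf{RT}$ [MO, Corollary 5.23]. It also shows that the reduction $\mathsf{wFindHS}_{\mathbf\Pi^0_1}\le_W\mathsf C_{\omega^\omega}$ is strict, which was left open in [MV].

**Theorem 5.** For each $k\in\omega$, $\mathsf{ACA}_0$ proves that the lightface $\Delta^0_{k+1}$ Galvin–Prikry theorem implies the existence of $\mathsf{HJ}^k(\emptyset)$.

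This answers [MO, Question 6.3]. It follows that the four statements of [MO, Theorem 6.1] are equivalent over $\mathsf{ATR}_0$. Suzuki and Yokoyama [SY] had obtained the conclusion from the Galvin–Prikry theorem at a higher rank.

## 2. Conventions and tools

The letters $G,H,K$ denote infinite subsets of $\omega$, and $s,t$ denote finite ones. We enumerate $G$ as $G(0)<G(1)<\cdots$ and put
$$G^{+n}=\{G(m):m\ge n\},\qquad G_{>n}=G\setminus[0,n].$$
We write $s<G$ if every element of $s$ is below every element of $G$, and we put $[s,H]=\{s\cup G:G\subseteq H,\ s<G\}$.

By the Galvin–Prikry theorem, for every finite Borel colouring and every $H$ there is $K\subseteq H$ such that the colouring is constant on $[K]^\omega$. In particular, the intersection of two unavoidable Borel sets is unavoidable.

Codes of tuples are at least as large as their entries. A computation of at most $m$ steps queries only numbers $\le m$.

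Let $R_e^Y$ be the Kleene–Brouwer order of the $e$-th $Y$-computable tree. It is a linear order on a subset of $\omega$, uniformly computable from $Y$ for all $e$ and $Y$. We take $\mathsf{HJ}(Y)=\{e:R_e^Y\text{ is a well-order}\}$. The supremum of the types of these well-orders is $\omega_1^Y$.

Fix an $X$-computable presentation of $\alpha$ obtained from an ordinal notation, and identify ordinals below $\alpha$ with their codes. For $\beta\le\alpha$ define
$$Z_\beta=X\oplus\{\langle\gamma,e\rangle:\gamma<\beta,\ e\in\mathsf{HJ}(Z_\gamma)\},$$
$$J_\beta(G)=(G\oplus X)\oplus\{\langle\gamma,e\rangle:\gamma<\beta,\ e\in J_\gamma(G)'\}.$$
These are uniformly Turing equivalent to $\mathsf{HJ}^\beta(X)$ and $(G\oplus X)^{(\beta)}$. We take $Z=Z_\alpha$ and write $J=J_\alpha$. If $K$ is obtained from $G$ by a specified finite change, then $J_\beta(K)$ is uniformly computable from $J_\beta(G)$.

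Let $I=\{\langle\beta,e\rangle:\beta<\alpha,\ e\in\omega\}$. For $P\subseteq I$ and $i=\langle\beta,e\rangle\in I$, put
$$P_{<\beta}=\{\langle\gamma,k\rangle\in P:\gamma<\beta\},\qquad R_i[P]=R_e^{X\oplus P_{<\beta}}.$$
Write $Z=X\oplus P^*$. Then $P^*$ is the unique subset of $I$ such that, for all $i\in I$,
$$i\in P^*\iff R_i[P^*]\text{ is a well-order}.$$

The sum of the orders $R_i[P^*]$ for $i\in P^*$, taken in increasing order of $i$, is a $Z$-computable well-order. Its type $\mu$ is at least $\kappa$. Since $\omega_1^X\le\kappa$, we get $\theta\le\mu\cdot\mu<\omega_1^Z$.

Besides basic hyperarithmetic theory [Sa], we use the following known facts.

**(F1)** A set is $\Sigma^0_{1+\alpha}(X)$ iff it has the form $\{G:\Phi^{J(G)}(0)\downarrow\}$ for a Turing functional $\Phi$. It is $\Delta^0_{1+\alpha}(X)$ iff a single functional decides membership of every $G$ from $J(G)$. The translations are uniform. This is the uniform transfinite form of Post's theorem; see [DGHT].

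**(F2)** From $\mathsf{HJ}(Y)$ one can uniformly compute an enumeration $(M_n)$ of a $\beta$-model $M$ with $M_0=Y$, together with the truth values of all $\Sigma^1_1$ sentences with parameters among the $M_n$ ([Si2, Lemma VII.2.9], [MO, Lemma 3.10]). Every $\beta$-model satisfies the Ramsey theorem for open sets [Si2, Theorems VII.2.7 and V.9.7].

For $K$ in this model $M$ we have $\mathsf{HJ}(K\oplus Y)\le_T\mathsf{HJ}(Y)$. It follows that
$$\omega_1^{K\oplus Y}=\omega_1^Y. \tag{1}$$
Otherwise Spector's criterion would make $\mathsf{HJ}(Y)$, and hence $\mathsf{HJ}(K\oplus Y)$, hyperarithmetical in $K\oplus Y$.

**(F3)** Every unavoidable $\Sigma^0_1(Y)$ set, and every $\Delta^0_1(Y)$ set, has a homogeneous set hyperarithmetical in $Y$ [So].

**(F4)** $\mathsf{wFindHS}_{\mathbf\Sigma^0_1}\equiv_W\mathsf{UC}_{\omega^\omega}$ and $\mathsf{wFindHS}_{\mathbf\Pi^0_1}\le_W\mathsf C_{\omega^\omega}$ [MV].

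We will also use one elementary observation several times.

**Lemma 2.1.** Suppose $V\subseteq[K]^\omega$ is relatively open, and $G\in V\iff G^{+1}\in V$ for all $G\subseteq K$. Then $V=\emptyset$ or $V=[K]^\omega$.

*Proof.* If $V\ne\emptyset$, choose a nonempty $s\subseteq K$ with $[s,K]\subseteq V$. Every $G\subseteq K$ has a tail in common with $s\cup G_{>\max s}$, which belongs to $V$. So $G\in V$. ∎

## 3. Upper bounds

For $\beta<\alpha$, put $q_{\beta,e}(G)=0$ if $\Phi_e^{J_\beta(G)}(e)$ diverges. Put $q_{\beta,e}(G)=n+1$ if it halts in exactly $n$ steps. For any function $q:[\omega]^\omega\to\omega$, let
$$N_H(q)=\{s\in[H]^{<\omega}:q\text{ is not constant on }[s,H]\}.$$
This is a tree under end extension.

The next proposition treats all sets of a given rank at once, which avoids the exponential loss in [MO]. Its successor step is the Galvin–Prikry fusion inside a $\beta$-model, as in [Si2, Lemma VI.6.2].

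**Proposition 3.1.** There is $H\le_T Z$ such that:

(i) $J(G)$ is uniformly computable from $G\oplus Z$ for all $G\subseteq H$;

(ii) each tree $N_H(q_{\beta,e})$ is well-founded, and all its nodes have rank less than $\omega_1^{Z_\beta}$.

For a fixed computable presentation of $\alpha$, the algorithms for $H$ and for (i) do not depend on $X$.

*Proof.* By effective transfinite recursion we construct sets $H_\beta\le_T Z_\beta$ for $\beta\le\alpha$. They will be decreasing modulo finite sets and will satisfy:

$(*_\beta)$ If $G_{>n}\subseteq H_\beta$, then $J_\beta(G)$ is computable from $G\oplus Z_\beta$, uniformly in $\beta$ and $n$.

By the remark on finite changes, it suffices to verify this for $G\subseteq H_\beta$. Start with $H_0=\omega$.

*Successor step.* By $(*_\beta)$, the sets
$$V_{e,s}=\{G\subseteq H_\beta:e\in J_\beta(s\cup G)'\}$$
are uniformly $\Sigma^0_1(Z_\beta)$ relative to $[H_\beta]^\omega$. Let $M$ be given by (F2) for $Y=Z_\beta$. Put $K_{-1}=H_\beta$, which is in $M$, and put $h_{-1}=0$.

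At stage $i\ge0$, choose $K_i\in M$ with $K_i\subseteq(K_{i-1})_{>h_{i-1}}$ that is homogeneous for every $V_{e,s}$ with $e\le i$ and $s\subseteq[0,h_{i-1}]$. Put $h_i=\min K_i$.

Such a $K_i$ exists by finitely many applications of the open Ramsey theorem in $M$. Landing and avoiding are $\Pi^1_1$ properties, so $M$ is correct about them. By (F2), $Z_{\beta+1}$ can find an index for $K_i$ and decide which of these sets it lands in.

Let $H_{\beta+1}=\{h_i:i\ge0\}$. Then $(H_{\beta+1})_{>h_{i-1}}\subseteq K_i$ for each $i$. So for $G\subseteq H_{\beta+1}$,
$$e\in J_\beta(G)'\iff K_e\text{ lands in }V_{e,\,G\cap[0,h_{e-1}]}.$$
This gives $(*_{\beta+1})$.

*Limit step.* List the ordinals below the limit $\lambda$ as $\beta_0,\beta_1,\ldots$, computably in $X$. Let $h_i$ be the least element of $\bigcap_{j\le i}H_{\beta_j}$ above all earlier choices. Put $H_\lambda=\{h_i:i\in\omega\}$, so that $H_\lambda\le_T Z_\lambda$. If $G\subseteq H_\lambda$, then $G_{>h_j}\subseteq H_{\beta_j}$ for every $j$. Hence $G\oplus Z_\lambda$ uniformly computes every $J_{\beta_j}(G)$, and so it computes $J_\lambda(G)$.

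Let $H=H_\alpha$. Then (i) holds.

For (ii), fix $\beta$ and $e$, and use the notation of the step from $\beta$ to $\beta+1$. Choose $i\ge e$ so large that $H_{>m}\subseteq H_{\beta+1}$, where $m=h_{i-1}$. Then $H\subseteq K:=[0,m]\cup K_i$, and $K\in M$.

The following algorithm with oracle $Z_\beta$ computes $q_{\beta,e}(G)$ for every $G\subseteq K$. Read $s=G\cap[0,m]$, and look up in a finite table whether $K_i$ lands in $V_{e,s}$. If it does not, output $0$. If it does, use $(*_\beta)$ to simulate $\Phi_e^{J_\beta(G)}(e)$ until it halts.

Consider the tree of finite $t\subseteq K$ on which this algorithm does not halt within $|t|$ steps while reading only the initial segment $t$. This tree is well-founded and $(K\oplus Z_\beta)$-computable, and it contains $N_H(q_{\beta,e})$. By (1), its rank is less than $\omega_1^{Z_\beta}$. ∎

For the rest of this section, $H$ is the set just constructed.

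**Proof of the upper bounds in Theorem 2.** Let $A$ be $\Sigma^0_{1+\alpha}(X)$. By (F1) and (i), $A$ is relatively $\Sigma^0_1(Z)$ on $[H]^\omega$. Write $H\circ G=\{H(n):n\in G\}$. Then
$$U_A=\{G:H\circ G\in A\} \tag{2}$$
is $\Sigma^0_1(Z)$. A set $K$ lands in (avoids) $U_A$ iff $H\circ K$ lands in (avoids) $A$. Every $\beta$-model containing $Z$ contains a set $K$ homogeneous for $U_A$. By (F2), $\mathsf{HJ}(Z)$ finds one uniformly. ∎

**Proof of Theorem 1(a).** Let $c$ be the characteristic function of a $\Delta^0_{1+\alpha}(X)$ set. The plan is to compute $c$ by a decision tree of rank below $\omega_1^X$ in which every query has rank below $\kappa$ on $[H]^\omega$.

*Step 1: the decision tree.* List the functions $G\mapsto G(n)$ and the functions $q_{\beta,e}$ in a single $X$-computable sequence $q_0,q_1,\ldots$. Put $\vec q(G)=(q_j(G))_{j\in\omega}$.

We claim that the range of $\vec q$ is $\Pi^0_1(X)$. Any $f\in\omega^\omega$ proposes values $x_n$ for $G(n)$ and values $t_{\beta,e}$ for $q_{\beta,e}(G)$. From $f\oplus X$ we can uniformly compute
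$$G_f=\{m:\exists n\le m\ (x_n=m)\},\qquad Y_\beta=(G_f\oplus X)\oplus\{\langle\gamma,e\rangle:\gamma<\beta,\ t_{\gamma,e}>0\}.$$
Require that $(x_n)$ be strictly increasing. Require also that $\Phi_e^{Y_\beta}(e)$ diverge if $t_{\beta,e}=0$, and halt in exactly $t_{\beta,e}-1$ steps otherwise. These requirements are $\Pi^0_1(X)$, and every $\vec q(G)$ satisfies them. Conversely, if $f$ satisfies them, induction on $\beta$ gives $Y_\beta=J_\beta(G_f)$, and so $f=\vec q(G_f)$. This proves the claim.

So the range of $\vec q$ is $[T]$ for an $X$-computable tree $T$. Since $\vec q(G)\oplus X$ uniformly computes $J(G)$, (F1) gives a functional $\Psi$ with $c(G)=\Psi^{\vec q(G)\oplus X}(0)$ for all $G$. The tree
$$S=\{\nu\in T:\Psi^{\nu\oplus X}(0)\text{ does not halt within }|\nu|\text{ steps}\}$$
is therefore $X$-computable and well-founded. Choose $\eta<\omega_1^X$ above the ranks of all its nodes.

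*Step 2: the rank of $N=N_H(c)$.* If $N$ is empty, then $H$ is homogeneous and we are done. Assume it is nonempty.

For $s\in N$, let $j(s)$ be the least $j$ such that $q_j$ is not constant on $[s,H]$. Let $\nu(s)$ be the common value of $\vec q(G)\restriction j(s)$ for $G\in[s,H]$. Since $c$ is not constant on $[s,H]$, we have $\nu(s)\in S$. Define
$$r(s)=\kappa\cdot\operatorname{rk}_S(\nu(s))+\operatorname{rk}_{N_H(q_{j(s)})}(s).$$
The second summand is less than $\kappa$. For the functions $q_{\beta,e}$ this is Proposition 3.1(ii), and for the functions $G\mapsto G(n)$ the rank is finite.

Suppose $t\in N$ properly extends $s$. Then $\nu(t)$ extends $\nu(s)$. If it does so properly, the rank in $S$ drops. Otherwise $j(t)=j(s)$ and the second summand drops. In both cases $r(t)<r(s)$. Hence $N$ is well-founded, and its root has some rank $\rho<\kappa\cdot\eta$.

*Step 3: a homogeneous set.* We follow the usual proof of the clopen Ramsey theorem and count jumps; compare [Cl].

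By (i), $c$ is $Z$-computable on $[H]^\omega$, so $N$ is c.e. in $Z$. For finite $s\subseteq H$ outside $N$, let the label $v(s)$ be the constant value of $c$ on $[s,H]$. By recursion on $\xi\le\rho$, we label the nodes of $N$ of rank $\xi$ and define an infinite set $C_\xi\subseteq H$.

At stage $\xi$, the nodes of rank $\xi$ are exactly the unlabelled nodes whose one-point end extensions in $H$ are all labelled. Choose $C_\xi$ almost contained in every earlier $C_\zeta$, and such that $n\mapsto v(s\cup\{n\})$ is eventually constant on $C_\xi$ for each node $s$ of rank $\xi$. Let $v(s)$ be this eventual value.

To obtain $C_\xi$, first diagonalize the earlier sets as in the limit step above, starting from $H$ if $\xi=0$. Then treat the nodes $s$ in turn. For each, keep colour $0$ if infinitely many remaining $n$ have it, and keep colour $1$ otherwise. Finally diagonalize again.

Each stage is uniformly computable from a fixed finite number $d$ of jumps of the join of $Z$ with the earlier stages. We run the recursion along a $Z$-notation for $\rho+1$, which exists because $\rho<\theta<\omega_1^Z$. Since $d\cdot(\rho+1)<\rho+\omega$, both $v$ and $C_\rho$ are computable from $Z^{(\rho+\omega)}$.

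Now choose $k_0<k_1<\cdots$ in $C_\rho$ such that $v(s\cup\{k_i\})=v(s)$ for all $s\subseteq\{k_0,\dots,k_{i-1}\}$. Almost every element of $C_\rho$ is a valid choice at each step. Let $K=\{k_i:i\in\omega\}$. Then $v(s)=v(\emptyset)$ for all finite $s\subseteq K$. Every $G\subseteq K$ has an initial segment outside $N$, so $c(G)=v(\emptyset)$.

Thus $K$ is homogeneous, $K\le_T Z^{(\rho+\omega)}$, and $\rho+\omega<\kappa\cdot(\eta+1)<\theta$. ∎

## 4. Lower bounds

### 4.1 Guessing the hyperjumps

Testing well-foundedness by majorization and comparing two tails of a set are ideas of Simpson [Si2, Lemma VI.6.1], which were iterated in [MO]. We use a version in which every sufficiently fast-growing set guesses correctly.

Say that $G$ *refutes* a linear order $R$ if there is an infinite $R$-descending sequence $(b_n)$ with $b_n\le G(n)$ for all $n$. By König's lemma, this condition is $\Pi^0_1$ in $G\oplus R$. It passes to infinite subsets of $G$. If $R$ is ill-founded, then every infinite set has a subset that refutes $R$.

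Define $D(G)\subseteq I$ by recursion on the first coordinate of $i$:
$$i\in D(G)\iff G^{+i}\text{ does not refute }R_i[D(G)].$$
Each level costs one jump. By effective transfinite recursion, $D(G)_{<\beta}$ is uniformly computable from $J_\beta(G)$. In particular, $J(G)$ uniformly computes $D(G)$, for every $G$.

**Lemma 4.1.** There is a function $g$, uniformly computable from $Z$, such that $D(G)=P^*$ whenever $G(n)\ge g(n)$ for all $n$.

*Proof.* For $i=\langle\beta,e\rangle\in I\setminus P^*$, use $\mathsf{HJ}(Z_\beta)$ to compute a descending sequence $(b^i_m)_m$ in $R_i[P^*]$. At each step, choose the numerically least continuation that lies in the ill-founded part. Put
$$g(n)=\max\{b^i_m:i\in I\setminus P^*,\ i+m=n\},\qquad\text{with }\max\emptyset=0.$$
If $G(n)\ge g(n)$ for all $n$, then $G^{+i}$ refutes $R_i[P^*]$ exactly when $i\notin P^*$. Induction on $\beta$ gives $D(G)_{<\beta}=P^*_{<\beta}$. ∎

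Call $G$ *fast* if $G(n)\ge g(n)$ for all $n$. Every infinite set has a fast subset, and infinite subsets of fast sets are fast.

Fix a functional $\Theta$ with $\Theta^Z=g$. Write $a\ll_P b$ if $a<b$ and, for every $n\le a$, the computation $\Theta^{X\oplus P}(n)$ halts within $b$ steps with value at most $b$. This relation is decidable from $X\oplus P$. Write $\ll$ for $\ll_{P^*}$.

For each $a$, we have $a\ll b$ for all large $b$. If $H(n)\ll H(n+1)$ for all $n$, then $H^{+1}$ is fast, because $n\le H(n)$.

For $A\subseteq[\omega]^\omega$, define
$$A^*=\{G:\ G(0)\ll_{D(G^{+2})}G(1)\ \text{ and }\ G^{+1}\in A\}.$$
By (F1), if $A$ is $\Sigma^0_{1+\alpha}(X)$, $\Pi^0_{1+\alpha}(X)$ or $\Delta^0_{1+\alpha}(X)$, then so is $A^*$, uniformly.

**Lemma 4.2.** Suppose $U$ is unavoidable, and $A$ and $U$ have the same fast elements. Then $A^*$ is unavoidable. If $H$ is homogeneous for $A^*$, then $H^{+1}$ is fast and lands in $U$. In particular, $Z=X\oplus D(H^{+1})$ is uniformly computable from $J(H)$.

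*Proof.* Given any $H$, let $a=\min H$. Choose a fast $K\subseteq H$ with $a\ll b$ for all $b\in K$. Since $U$ is unavoidable, some $G\subseteq K$ belongs to $U$. Then $\{a\}\cup G\in A^*$, so $H$ does not avoid $A^*$.

A homogeneous $H$ therefore lands in $A^*$. For each $n$, append a fast subset of $H^{+(n+2)}$ to $\{H(n),H(n+1)\}$. The result is in $A^*$, so $H(n)\ll H(n+1)$. Hence $H^{+1}$ is fast.

If $G\subseteq H^{+1}$, then $\{H(0)\}\cup G\in A^*$, so $G\in A$. Since $G$ is fast, $G\in U$. ∎

**Corollary 4.3.** Let $U$ be an unavoidable $\Sigma^0_1(Z)$ set. One can uniformly find an unavoidable $\Sigma^0_{1+\alpha}(X)$ set such that, for each of its homogeneous sets $H$, the set $H^{+1}$ is fast and lands in $U$. The same holds with $\Pi$ in place of $\Sigma$.

*Proof.* Define $A$ by replacing the oracle $Z$ with $X\oplus D(G)$ in the definition of "$G\in U$". Then apply Lemma 4.2. ∎

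**End of the proof of Theorem 2.** Take an ill-founded $Z$-computable tree $T$ with no path hyperarithmetical in $Z$. The set
$$U_T=\{G:\exists f\in[T]\ \forall n\ f(n)\le G(n)\} \tag{3}$$
is unavoidable and $\Pi^0_1(Z)$. For $G\in U_T$, the set $(G\oplus Z)'$ uniformly computes a path through $T$. So Corollary 4.3 gives a $\Pi^0_{1+\alpha}(X)$ set with no homogeneous set hyperarithmetical in $Z$. Its complement is the required set. ∎

### 4.2 Proof of Theorem 1(b)

For a $\Delta^0_{1+\alpha}(X)$ set, the decision procedure must terminate even when $D(G)$ is wrong. We arrange that whenever the main computation runs forever, $J(G)$ can detect an inconsistency among the guesses.

Fix $\xi<\theta$, and fix an $X$-computable well-order of a type $\eta$ with $\xi<\kappa\cdot\eta$. For $P\subseteq I$, let $L[P]$ consist of the triples $\langle\zeta,i,x\rangle$ with $\zeta<\eta$, $i\in P$, and $x$ in the field of $R_i[P]$. Order them first by the ordinal $\zeta$, then by the number $i$, and then by $R_i[P]$.

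This linear order is uniformly computable from $X\oplus P$. The order $L=L[P^*]$ is a well-order of type $\mu\cdot\eta\ge\kappa\cdot\eta$.

Call $G$ *coherent* if $D(G^{+n})=D(G)$ for all $n$. Fast sets are coherent. Incoherence is uniformly $\Sigma^0_1$ in $J(G)$.

**Claim.** If $G$ is coherent, then no tail of $G$ refutes $L[D(G)]$.

*Proof.* In an infinite descending sequence of triples, $\zeta$ and $i$ are eventually constant, and $i\in D(G)$. Suppose the sequence is bounded by a tail of $G$. Then its third coordinates, from that point on, show that some tail $G^{+n}$ refutes $R_i[D(G)]=R_i[D(G^{+n})]$. The subset $(G^{+n})^{+i}$ refutes this order too. So $i\notin D(G^{+n})=D(G)$, a contradiction. ∎

We now code the jump hierarchy along $L$ by time-bounded approximations, in the spirit of [Jo] and [Si1]. For $a\in L[P]$, define $y_P(G,a,e)\in\{0,1\}$ by the following recursive procedure, in which $P$ stays fixed.

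1. Let $m=\min G$. Compute $y_P(G^{+1},b,k)$ for all numbers $b,k\le m$ with $b<_{L[P]}a$.
2. Let $w$ be the set of those pairs $\langle b,k\rangle$ that received the value $1$.
3. Output $1$ if $\Phi_e^{(X\oplus P)\oplus w}(e)$ halts within $m$ steps, and output $0$ otherwise.

The tree of recursive calls is finitely branching. An infinite branch would give an $L[P]$-descending sequence with $b_n\le G(n)$ for all $n$. So the procedure terminates unless $G$ refutes $L[P]$.

The *$P$-test on $G$* checks whether
$$y_P(G^{+1},a,e)=y_P(G^{+2},a,e)\quad\text{for all numbers }a,e\le G(0)\text{ with }a\in L[P].$$

Write $y=y_{P^*}$. Since $L$ is a well-order, each function $y(\cdot,a,e)$ is total and continuous. Let $U$ be the set of $G$ that pass the $P^*$-test.

The set $U$ is unavoidable. Given $H$ with least element $n$, choose $K\subseteq H_{>n}$ such that the finitely many functions $y(\cdot,a,e)$ with $a,e\le n$ are constant on $[K]^\omega$. Then $\{n\}\cup K\in U$.

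Define $A$ by the following algorithm with oracle $J(G)$. Run the $D(G)$-test on $G$, and in parallel search for a witness that $G$ is incoherent. If the test finishes first, accept or reject according to its result. If the search finishes first, reject.

By the Claim, this algorithm always terminates. So $A$ is $\Delta^0_{1+\alpha}(X)$. On fast sets the search never finishes and $D(G)=P^*$, so $A$ and $U$ have the same fast elements.

Let $H$ be homogeneous for the $\Delta^0_{1+\alpha}(X)$ set $A^*$. By Lemma 4.2, $K=H^{+1}$ lands in $U$, and $Z\le_T J(H)$. Define the jump hierarchy along $L$ by
$$Y_a=\bigl(Z\oplus\{\langle b,k\rangle:b<_La,\ k\in Y_b\}\bigr)'.$$
We show by induction along $L$ that
$$y(G,a,e)=1\iff e\in Y_a,\qquad\text{whenever }n\in K,\ \ a,e\le n,\ \ G\subseteq K_{>n}. \tag{4}$$

Fix such $n,a,e$. For every $G\subseteq K_{>n}$ we have $\{n\}\cup G\in U$, so $y(G,a,e)=y(G^{+1},a,e)$. By Lemma 2.1, $y(\cdot,a,e)$ is constant on $[K_{>n}]^\omega$.

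Now take $G\subseteq K_{>n}$ and let $m=\min G$. Then $m\in K$ and $G^{+1}\subseteq K_{>m}$. By the induction hypothesis, the oracle in step 3 agrees up to $m$ with the oracle defining $Y_a$. So $y(G,a,e)=1$ iff the true computation for "$e\in Y_a$" halts within $m$ steps. The value is constant and $m$ can be arbitrarily large, so (4) follows.

By (4), the whole hierarchy $(Y_a)_{a\in L}$ is computable from $K\oplus Z$. Its length exceeds $\xi$, so
$$Z^{(\xi)}\le_T K\oplus Z\le_T J(H).$$
This proves (b). The characterization of ideals is immediate from (a) and (b). ∎

## 5. Weihrauch degrees: proof of Theorem 3

Fix a computable presentation of $\alpha$. By (F1), a code for a set in $\Sigma$, $\Pi$ or $\Delta$ may be taken to be an oracle $X$ together with an index.

Up to Weihrauch equivalence, $f\star\mathsf{HJ}^\alpha$ is the following problem. The input is $X$ and an index that computes an instance of $f$ from $Z=\mathsf{HJ}^\alpha(X)$. The output is $Z$ together with a solution to that instance.

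### 5.1 The reductions in (a)

Let $E$ be the set of $G$ such that, for all $s\subseteq[0,G(0)]$ and all $\langle\beta,e\rangle\in I$ with $\langle\beta,e\rangle\le G(0)$,
$$e\in J_\beta(s\cup G^{+1})'\iff e\in J_\beta(s\cup G^{+2})'.$$
This set is uniformly $\Delta^0_{1+\alpha}(X)$. It is unavoidable by the Galvin–Prikry theorem, since only finitely many Borel sets are involved once $G(0)$ is fixed.

**Lemma 5.1.** If $H$ lands in $E$, then $J$ is continuous on $[H]^\omega$.

*Proof.* We prove the following by induction on $\beta<\alpha$. If $n\in H$, $\langle\beta,e\rangle\le n$ and $s\subseteq[0,n]$, then the truth of "$e\in J_\beta(s\cup G)'$" does not depend on $G\subseteq H_{>n}$.

Suppose this holds below some $\beta\le\alpha$. Then $G\mapsto J_\beta(s\cup G)$ is continuous on $[H]^\omega$ for each finite $s$. Indeed, the bit indexed by $\langle\gamma,k\rangle$ is determined by $(s\cup G)\cap[0,m]$, for any $m\in H$ above $\langle\gamma,k\rangle$ and above $s$.

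If $\beta<\alpha$, the set $\{G\subseteq H_{>n}:e\in J_\beta(s\cup G)'\}$ is therefore relatively open. Since $H$ lands in $E$, Lemma 2.1 applies to it and completes the induction step. The continuity statement with $\beta=\alpha$ and $s=\emptyset$ is the lemma. ∎

*Proof that $\Delta\text{-}\mathsf{RT}\le_{sW}\mathsf{wFindHS}_\Delta$.* Given $A\in\Delta$, form
$$E\cap\{G:G\in A\iff G^{+1}\in A\}.$$
This set is in $\Delta$, and it is unavoidable by the Galvin–Prikry theorem. If $H$ lands in it, then $A\cap[H]^\omega$ is relatively open by Lemma 5.1. By Lemma 2.1, $H$ is homogeneous for $A$.

*Proof that $\mathsf{wFindHS}_\Sigma\le_{sW}\mathsf{wFindHS}_\Pi$.* Let $A=\{G:\Phi^{J(G)}(0)\downarrow\}$ be unavoidable. Let $\tau(G)\in\omega\cup\{\infty\}$ be the halting time of this computation. The set
$$B=\{G:\tau(G)\le\tau(K)\text{ for every cofinite subset }K\text{ of }G\}$$
is in $\Pi$. It is unavoidable, because any element of $[H]^\omega$ that minimizes $\tau$ on $[H]^\omega$ belongs to it. So $E\cap B$ is an instance of $\mathsf{wFindHS}_\Pi$.

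Suppose $H$ lands in $E\cap B$, and let $G\subseteq H$. Some subset of $G$ belongs to $A$, and $A\cap[H]^\omega$ is relatively open. Hence $[s,H]\subseteq A$ for some nonempty finite $s\subseteq G$. Then $\tau(G)\le\tau(s\cup G_{>\max s})<\infty$. So $H$ lands in $A$.

The reduction $\Sigma\text{-}\mathsf{RT}\le_{sW}\mathsf{HJ}^{\alpha+1}$ follows from the uniformity in the proof of Theorem 2. Lemma 4.2 with $A=U=[\omega]^\omega$ gives $\mathsf{HJ}^\alpha\le^h_W\Delta\text{-}\mathsf{RT}$. The remaining reductions in (a) follow by inclusion or complementation.

### 5.2 Proof of (b)

The reductions from left to right use the set $U_A$ of (2) and (F4). Note that if $A$ is unavoidable, then so is $U_A$.

For the first equivalence, the converse follows from Corollary 4.3 and (F4). For the second, apply Corollary 4.3 to the set $U_T$ of (3), where $T$ is the given $Z$-computable tree.

For the third, a homogeneous set on either side must recover $Z$. Let $U$ be $\Sigma^0_1(Z)$, and put
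$$V=U\cup\{G:G\text{ is not fast}\}.$$
This set is also $\Sigma^0_1(Z)$. Choose sets $W^P$ of finite sets, uniformly c.e. in $X\oplus P$, such that $G\in V$ iff $G$ has an initial segment in $W^{P^*}$. Let $A$ consist of all sets of the form
$$\{a,b\}\cup s\cup K,\qquad\text{where } a<b<s\cup K,\quad s<K,\quad a\ll_{D(K)}b,\quad s\in W^{D(K)}.$$
By (F1), $A$ is uniformly $\Sigma^0_{1+\alpha}(X)$.

Let $H$ be homogeneous for $A$. Put $a=H(0)$, and let $b$ be the least element of $H$ with $a\ll b$. We claim that $H_{>b}$ is fast and homogeneous for $U$.

*Case 1: $H$ avoids $A$.* No finite $s\subseteq H_{>b}$ belongs to $W^{P^*}$. Otherwise, appending a fast subset of $H$ to $\{a,b\}\cup s$ would give an element of $A$. Thus $H_{>b}$ avoids $V$. So it is fast and avoids $U$.

*Case 2: $H$ lands in $A$.* Append a fast subset of $H^{+(n+2)}$ to $\{H(n),H(n+1)\}$. In any decomposition witnessing that this set is in $A$, the tail $K$ is fast, so $D(K)=P^*$. Hence $H(n)\ll H(n+1)$ for every $n$. It follows that $b=H(1)$ and that $H^{+1}$ is fast. For $G\subseteq H_{>b}$, the membership $\{a,b\}\cup G\in A$ now gives $G\in V$. Since $G$ is fast, $G\in U$.

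In both cases $D(H^{+n})=P^*$ for all large $n$. By the limit lemma, $J(H)'$ uniformly computes $Z$, and then $b$ and $H_{>b}$.

All the maps used here need at most $\alpha+1$ jumps. So they are arithmetical when $\alpha$ is finite. ∎

### 5.3 The separations in (a)

In this subsection, $Z$ and $\theta$ are those for $X=\emptyset$. If $Y$ is hyperarithmetical and $1\le\beta\le\alpha$, then $\mathsf{HJ}^\beta(Y)\equiv_T\mathsf{HJ}^\beta(\emptyset)$, uniformly in a hyperarithmetical index for $Y$. So the ordinal $\theta$ is the same for $Y$ as for $\emptyset$.

Let $\mathcal J$ be a Turing ideal closed under the $\gamma$-th jump for every computable $\gamma$. Say that $\mathcal J$ *suffices* for a problem if every hyperarithmetical instance has a solution in $\mathcal J$. This property passes downward under $\le_W^h$. Four of the separations follow, using (b).

* The ideal generated by $\{Z^{(\xi)}:\xi<\omega_1^{\rm CK}\}$ suffices for $\mathsf{HJ}^\alpha$. It does not suffice for $\Delta\text{-}\mathsf{RT}$, by Theorem 1(b) with $\xi=\omega_1^{\rm CK}$.
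* The ideal generated by $\{Z^{(\xi)}:\xi<\theta\}$ suffices for $\Delta\text{-}\mathsf{RT}$, by Theorem 1(a). It does not suffice for $\mathsf{UC}_{\omega^\omega}\star\mathsf{HJ}^\alpha$. Indeed $\theta<\omega_1^Z$, so some $\Pi^0_1(Z)$ singleton in $\omega^\omega$ computes $Z^{(\theta)}$.
* The sets hyperarithmetical in $Z$ suffice for $\mathsf{UC}_{\omega^\omega}\star\mathsf{HJ}^\alpha$, but not for $\mathsf C_{\omega^\omega}\star\mathsf{HJ}^\alpha$.
* The model $M$ given by (F2) for $Y=Z$ suffices for $\Sigma\text{-}\mathsf{RT}$, by Theorem 2. It does not contain $\mathsf{HJ}(Z)$, so it does not suffice for $\mathsf{HJ}^{\alpha+1}$.

By (b), it remains to refute $\mathbf\Sigma^0_1\text{-}\mathsf{RT}\star\mathsf{HJ}^\alpha\le^h_W\mathsf C_{\omega^\omega}\star\mathsf{HJ}^\alpha$; compare [MO, Lemma 5.17]. Consider the uniformly $\Sigma^0_1(Z)$ sets
$$U_e=\{G:G\text{ does not refute }R_e^Z\}.$$
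If $H$ is homogeneous for $U_e$, then $H\in U_e$ iff $e\in\mathsf{HJ}(Z)$.

A reduction would give uniformly $Z$-computable ill-founded trees $T_e$. It would also give, for each $f\in[T_e]$, a set $H_{e,f}$ homogeneous for $U_e$ and uniformly computable from $(Z\oplus f)^{(\gamma)}$, for a fixed computable $\gamma$. Then
$$e\in\mathsf{HJ}(Z)\iff\exists f\in[T_e]\ (H_{e,f}\in U_e).$$
This makes $\mathsf{HJ}(Z)$ a $\Sigma^1_1(Z)$ set, which is impossible. ∎

### 5.4 Proof of (c)

Landing in a Borel set is uniformly $\Pi^1_1$ in its code. So for each $\Gamma$ in the statement,
$$\mathsf{FindHS}_{\mathbf\Sigma^0_1}\le_{sW}\mathsf{FindHS}_\Gamma\le_{sW}\mathbf\Pi^1_1\text{-}\mathsf C.$$

To close the cycle, we combine Solovay's majorization set with coding by initial segments. Both devices appear in [MV], and related $\mathbf\Sigma^1_2$-completeness results appear in [Sab] and [TV].

Write the given nonempty coanalytic set as $Q=\{x\in2^\omega:R^x\text{ is a well-order}\}$, where $R^x=R_e^{x\oplus X}$. Identify $\omega$ computably with $2^{<\omega}$, so that proper extensions have larger numbers. Put $G\in U$ if, for some $n\ge1$:

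* $G(0),\dots,G(n)$ form a chain of strings; and
* for no $x$ extending $G(n)$ is there an $R^x$-descending sequence $b_0,\dots,b_n$ with $b_j\le G(j)$ for all $j\le n$.

By compactness, the second condition is decidable from $X$. So $U$ is uniformly $\Sigma^0_1(X)$.

Suppose $G$ is a chain with union $x$. Then $G\in U$ iff $G$ does not refute $R^x$. The forward direction is immediate. For the converse, König's lemma bounds the length of the descending sequences bounded by $G$, and this bound depends on only finitely much of $x$.

Hence, for $x\in Q$, the set of initial segments of $x$ lands in $U$. Conversely, suppose $H$ lands in $U$. Any two elements of $H$ are the first two elements of an infinite subset, so $H$ is a chain. Its union $x$ is uniformly computable from $H$. No subset of $H$ refutes $R^x$, so $x\in Q$. Thus $\mathbf\Pi^1_1\text{-}\mathsf C\le_{sW}\mathsf{FindHS}_{\mathbf\Sigma^0_1}$.

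Finally, consider the codes of pairs $(P,(b^i)_i)$ with $P\subseteq I$ such that $R_i[P]$ is a well-order for each $i\in P$, and $b^i$ is an infinite descending sequence in $R_i[P]$ for each $i\in I\setminus P$. These codes form a nonempty $\Pi^1_1(X)$ set, and each of them has $P=P^*$. So $\mathsf{HJ}^\alpha\le_{sW}\mathbf\Pi^1_1\text{-}\mathsf C$ for every computable $\alpha$. Applying this with $\alpha+2$ gives the last assertion of (c). ∎

## 6. Proofs of Theorems 4 and 5

**Proof of Theorem 4.** Take disjoint $\Pi^1_1$ sets $Q_0,Q_1\subseteq\omega$ that no hyperarithmetical set separates. Call $x\in2^\omega$ a *separator* if $x(n)=j$ whenever $n\in Q_j$. The separators form a nonempty $\Sigma^1_1$ class. So there is a computable ill-founded tree whose paths uniformly compute separators.

Suppose $\mathsf C_{\omega^\omega}\le_W\mathbf\Sigma^0_\xi\text{-}\mathsf{RT}$. Applying the reduction to this tree gives a Borel set $A$ and a Turing functional $\Psi$ such that $\Psi^G$ is a separator whenever $G$ is homogeneous for $A$. By the Galvin–Prikry theorem,
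$$\text{every infinite set has a subset }G\text{ such that }\Psi^G\text{ is a separator}. \tag{5}$$
For $j<2$, put
$$B_j=\{n:\text{for some hyperarithmetical }K,\ \Psi^G(n)\downarrow=j\text{ for all }G\subseteq K\}.$$
Existential quantification over hyperarithmetical sets preserves $\Pi^1_1$, so $B_j$ is $\Pi^1_1$. By (5), $B_j\cap Q_{1-j}=\emptyset$.

We also have $B_0\cup B_1=\omega$. Indeed, for each $n$ the $\Sigma^0_1$ set $\{G:\Psi^G(n)\downarrow\in\{0,1\}\}$ is unavoidable by (5). By (F3), some hyperarithmetical $H$ lands in it. On $[H]^\omega$, the map $G\mapsto\Psi^G(n)$ is a total computable 2-colouring. A second application of (F3), relative to $H$, gives a hyperarithmetical $K\subseteq H$ such that the colouring is constant on $[K]^\omega$.

By $\Pi^1_1$ reduction, there is a hyperarithmetical $x\in2^\omega$ with $n\in B_{x(n)}$ for all $n$. This $x$ is a separator, a contradiction. ∎

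**Proof of Theorem 5.** We use external induction on $k$. The case $k=0$ is trivial. Work in $\mathsf{ACA}_0$ and assume the lightface $\Delta^0_{k+2}$ Galvin–Prikry theorem. By the induction hypothesis, $Z=\mathsf{HJ}^k(\emptyset)$ exists.

Apply §4.1 with $X=\emptyset$ and $\alpha=k$. If $k=0$, take $D(G)=\emptyset$ and $g=0$. Given $Z$, the proofs of Lemmas 2.1, 4.1 and 4.2 go through in $\mathsf{ACA}_0$. They use no Ramsey theorem, the recursion on $\beta$ has standard finite length, and every set formed is arithmetical in the given sets.

For an oracle $Y$, consider Simpson's set
$$U^Y=\{G:\forall e\le G(0)\ (G^{+1}\text{ refutes }R_e^Y\iff G^{+2}\text{ refutes }R_e^Y)\}.$$
Put $U=U^Z$ and $A=\{G:G\in U^{\emptyset\oplus D(G)}\}$. These sets have the same fast elements. Membership in $A^*$ is, provably, decided uniformly from $G^{(k+1)}$. So $A^*$ is $\Delta^0_{k+2}$ without set parameters.

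The set $U$ is unavoidable. Given $H$ with least element $n$, the finite sets $\{e\le n:H^{+j}\text{ refutes }R_e^Z\}$ increase with $j$. So they agree at some $j\ge1$ and $j+1$, and then $\{n\}\cup H^{+j}\in U$.

By assumption, $A^*$ has a homogeneous set. Lemma 4.2 then gives a set $K$ landing in $U$. For each $e$, Lemma 2.1 applies to the relatively open set
$$\{G\subseteq K_{>K(e)}:G\text{ does not refute }R_e^Z\}.$$
So either all infinite subsets of $K_{>K(e)}$ refute $R_e^Z$ or none does. If $R_e^Z$ is ill-founded, some subset refutes it. Therefore
$$e\in\mathsf{HJ}(Z)\iff K_{>K(e)}\text{ does not refute }R_e^Z.$$
Hence $\mathsf{HJ}(Z)$ exists by arithmetical comprehension. ∎
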